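# Exact growth rate of the dimensional entropy of a Liouville density

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Liouville density on the sphere is transported by the twist and turn map and expanded into spherical harmonics. It is proved that the entropy of the squared coefficients, divided by the number of steps, converges to twice the Lyapunov exponent, integrated against the squared fluctuation of the initial density. This holds for every twist angle. The same law is proved for Fourier coefficients under the standard map and perturbed cat maps. It also holds for any smooth area-preserving map of the sphere or torus, after almost every canonical change of coordinates in a fixed finite-dimensional family. For the strongly kicked standard map, and for Anosov perturbed cat maps, the rate is strictly positive.

## I. INTRODUCTION

However irregular its orbits, an area-preserving map $T$ acts on densities by a unitary operator, $Uf=f\circ T^{-1}$ [1]. Chaos appears in this linear evolution as a growing demand for basis functions. Let $e_{lm}$ be the spherical harmonics, or the Fourier modes of the torus. For $\int|f|^2dA=1$, put

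$$f_n=U^nf=\sum_{lm}C_{lm}(n)\,e_{lm},\qquad S_n=-\sum_{lm}|C_{lm}(n)|^2\log|C_{lm}(n)|^2. \tag{1}$$

Peres and Terno [2] called $S_n$ the dimensional entropy, or $D$-entropy, and computed it for five steps of the twist and turn map. They saw roughly linear growth, with different slopes in two symmetry classes, and concluded that the rate is not directly related to the Lyapunov exponent $\lambda$.

Prosen [3] later gave the upper bound $2\lambda_{\max}$ for the rate on the two-torus. He found numerically that two nonlinear maps attain it, and conjectured that this is generic. Heuristic estimates for the perturbed cat map appear in [4]. Rigorous work on passive scalars bounds the mean logarithm of the wave number [5], or describes the weight carried by shells and sectors of modes (see [6] and its references). Such information gives no lower bound on $S_n$. Indeed, the linear cat map raises wave numbers exponentially but only permutes the modes, so that $S_n$ is constant.

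The purpose of this paper is to prove the exact law

$$\lim_{n\to\infty}\frac{S_n}{n}=2\int\lambda\,|f-\bar f|^2\,dA, \tag{2}$$

where $\bar f$ is the equilibrium value of $f$ in the chaotic region. I know of no earlier proof of a linear lower bound on $S_n$ for the maps considered here.

The difficulty is to exclude interference that would concentrate $f_n$ on a small fraction of the available modes. Section II states the result and identifies a geometric property of the unstable manifolds that prevents this. Section III deduces Eq. (2). Three technical proofs are given in the appendices.

## II. THE MAPS AND THEIR UNSTABLE LEAVES

The twist and turn map, or kicked top [2, 7], acts on the unit sphere by

$$x'=z,\qquad y'=x\sin az+y\cos az,\qquad z'=-x\cos az+y\sin az. \tag{3}$$

As canonical coordinates $(u,s)$ we take the azimuth and $z$. On the torus $(\mathbb R/2\pi\mathbb Z)^2$ we use $e_{lm}=e^{i(mu+ls)}/2\pi$ and consider

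$$u'=\tau u-s+V(u),\qquad s'=u, \tag{4}$$

where $\tau$ is an integer and $V$ is a nonconstant real trigonometric polynomial. Up to a relabelling of the modes, this includes the standard map ($\tau=2$, $V=a\sin u$) and both chaotic two-dimensional examples of [3]. The wave number $\nu_{lm}\ge1$ is defined by $(1-\Delta)e_{lm}=\nu_{lm}^2e_{lm}$.

Let $\lambda(\mathbf x)=\lim n^{-1}\log\|DT^n(\mathbf x)\|$, and let $\mathcal C=\{\lambda>0\}$ be the chaotic set. By Pesin's theorem [8], $\mathcal C$ is, up to a null set, a countable union of pieces of positive area. These are permuted in finite cycles, and the return map of each piece is mixing. On each piece, $\bar f$ denotes the average of $f$ over that piece. Outside $\mathcal C$ its value is irrelevant.

**Theorem.** *Let $T$ be one of the following:*

*(i) the map (3), with any real $a$;*

*(ii) any map (4);*

*(iii) $\Gamma_HT_0\Gamma_H^{-1}$, where $T_0$ is any $C^\infty$ diffeomorphism of the sphere or torus preserving area and orientation, and $\Gamma_H$ is the time-one map of a Hamiltonian $H$. Here $H$ is a polynomial (on the torus, a trigonometric polynomial) of degree at most 5, outside a Lebesgue null set that depends on $T_0$.*

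*Then Eq. (2) holds for every normalized $f$ with $\sum|C_{lm}(0)|^2\log\nu_{lm}<\infty$.*

*Moreover, let $(l,m)$ be drawn with probability $|C_{lm}(n)|^2$. Then $-n^{-1}\log|C_{lm}(n)|^2$ converges in distribution. The limit is the distribution of $2\lambda$ under the measure $|f-\bar f|^2dA$ on $\mathcal C$, with the remaining probability at zero.*

The proof starts from the regularity of the unstable manifolds. Below, $X\asymp Y$ means that $X/Y$ lies between two positive constants.

**Lemma 1.** *Fix $\epsilon>0$ and a canonical chart. The points of $\mathcal C$ whose unstable direction is not parallel to the $s$-axis are covered, up to a null set, by countably many "boxes"*

$$B=\{(u,h(u,t)):u\in I_0,\ t\in E\}.$$

*Here $I_0$ is an interval and $E\subset\mathbb R$ is compact. The "leaves" $s=h(u,t)$ are disjoint unstable arcs, whose lengths tend uniformly to zero under $T^{-n}$. They have the following properties.*

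*(a) For some $J>0$, the functions $h(\cdot,t)$ and $\log J(\cdot,t)$ are uniformly bounded in every $C^k$. Also $|h(u,t')-h(u,t)|\asymp|t'-t|$, and*

$$\|h(\cdot,t')-h(\cdot,t)-(t'-t)J(\cdot,t)\|_{C^k}\le C_k|t'-t|^{2-\epsilon}. \tag{5}$$

*In particular, $dA=J\,du\,dt$ on $B$.*

*(b) On each leaf, $\int J\,du$ is the coordinate that linearizes the dynamics, which is intrinsic up to an affine change.*

*(c) Put $q=J_u/J$, and let $\Sigma=q_u-q^2/2$ be the Schwarzian derivative of that coordinate. Then $\Sigma$ is uniformly differentiable in $t\in E$, and $\Sigma_t$ and $\Sigma_u$ are continuous.*

The proof is in Appendix A. Estimate (5) is a nonuniform version of the regularity known for Anosov maps [9]. In general $q$ need not be differentiable in $t$. The useful fact is that the combination $\Sigma$ is.

We now compare the leaves with the wave fronts of the basis functions. The latter are level curves of

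$$\Phi(u,s,\mu)=\mu u+\int^s\kappa(s',\mu)\,ds',$$

where $\kappa=\sqrt{1-s^2-\mu^2}/(1-s^2)$ on the sphere and $\kappa=1$ on the torus. Tangency with a leaf means $\mu+\kappa h_u=0$. This equation has a unique solution $\mu=\hat\mu(u,t)$, and $\kappa>0$ there.

Near a point where $\hat\mu_u\neq0$, we solve for $u=u(t,\mu)$, with $\mu$ in an interval $\mathcal I$. This is a nondegenerate critical point of $\Phi$ along the leaf, since the second derivative equals $-(1-\mu\kappa_\mu/\kappa)\hat\mu_u$ and $\mu\kappa_\mu\le0$. Let $p(t,\mu)$ be the critical value, and let $\dot p=\kappa J$, evaluated at that point.

Interpolate linearly between two leaves and expand the critical value to first order. Then (5) gives

$$\|p(t',\cdot)-p(t,\cdot)-(t'-t)\dot p(t,\cdot)\|_{C^k}\le C_k|t'-t|^{2-\epsilon}. \tag{6}$$

Next, put $w=\partial_\mu u$ and $v=\partial_\mu\log\kappa$, where these derivatives follow the leaf. Then

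$$\psi:=\partial_\mu\log\dot p=wq+v.$$

Differentiating again, with $q_u=\Sigma+q^2/2$, we obtain

$$\psi_\mu=\tfrac12\psi^2+r_1\psi+r_0, \tag{7}$$

$$r_1=w_\mu/w-v,\qquad r_0=w^2\Sigma+\tfrac12v^2-vw_\mu/w+v_\mu.$$

The coefficients $r_0,r_1$ are algebraic functions of $s$ and of

$$\mathbf j=(h_u,h_{uu},h_{uuu},\Sigma).$$

By Lemma 1 they are continuously differentiable in $t$ at fixed $\mu$. We can therefore define the continuous function

$$\Xi=\psi\,\partial_tr_1+\partial_tr_0.$$

Call a point of a box *nondegenerate* if $h_u$, $\hat\mu_u$ and $\Xi$ are all nonzero there.

**Lemma 2.** *For the maps of the Theorem, almost every point of $\mathcal C$ is a nondegenerate point of a box in the chart $(u,s)$.*

The proof is in Appendix C.

Subtract the equations (7) for two leaves. The difference of the $\psi_\mu$ equals $(\Xi+o(1))(t'-t)$, plus a bounded multiple of the difference of the $\psi$. In a small box around a nondegenerate point, therefore,

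$$|\psi(t',\mu)-\psi(t,\mu)|+|\psi_\mu(t',\mu)-\psi_\mu(t,\mu)|\ge c\,|t'-t|. \tag{8}$$

This inequality is what prevents concentration on few modes.

## III. SPREADING OF LIOUVILLE DENSITIES

Leaves shrink under $T^{-n}$. Hence, for continuous $f$, the difference between $f_n$ and its average along each leaf tends uniformly to zero on a box. By approximation, it tends to zero in $L^2(B)$ for every $f$. This leads us to study *leaf functions*

$$F=\chi\,1_B\,g(t), \tag{9}$$

where $\chi$ is a fixed smooth cutoff supported in the strip $u\in I_0$.

We use microlocal defect measures [10]. A sequence $F_n$ tending weakly to zero has a subsequence and a measure $\mathfrak m$ on unit covectors such that

$$\|AF_n\|^2\to\int|\sigma_A|^2d\mathfrak m$$

for every classical pseudodifferential operator $A$ of order zero, with principal symbol $\sigma_A$. If $\operatorname{div}(F_n\mathbf v)$ is bounded in $L^2$ for a continuous vector field $\mathbf v$, then $\mathfrak m$ is carried by the covectors that annihilate $\mathbf v$.

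Take for $\mathbf v$ a continuous extension of $(1,h_u)$. Integration by parts along the leaves gives

$$\operatorname{div}(F\mathbf v)=1_B\,g\,J^{-1}\partial_u(\chi J).$$

So if leaf functions, with $g$ bounded in $L^2$, converge weakly, then after subtraction of the limit their defect measure is *conormal to the leaves*.

The first step is an auxiliary one, which locates the wave numbers of $f_n$. It uses the logarithmic commutator of Léger [5] and the averaging of commutators in [11].

**Lemma 3.** *Let $T$ be any smooth area-preserving diffeomorphism of the sphere or torus, and draw $(l,m)$ with probability $|C_{lm}(n)|^2$. Then $X_n=n^{-1}\log\nu_{lm}$ converges in distribution to $\lambda$ under $|f-\bar f|^2dA$ on $\mathcal C$, with the remaining probability at zero. If $\sum|C_{lm}(0)|^2\log\nu_{lm}<\infty$, the means converge too.*

*Proof.* Let $\Lambda=\frac12\log(1-\Delta)$ and

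$$M_k=\frac1k\,(U^{-k}\Lambda U^k-\Lambda)=\frac1k\sum_{j<k}U^{-j}M_1U^j.$$

By the calculus of complex powers [12], $M_k$ is a classical operator of order zero, with principal symbol

$$b_k(\mathbf x,\xi)=k^{-1}\log\frac{|(DT^k)^{-\top}\xi|}{|\xi|}=k^{-1}\log\frac{|DT^k\mathbf v|}{|\mathbf v|},\qquad \xi(\mathbf v)=0.$$

The second equality uses preservation of area. The $M_k$ are uniformly bounded. We show that $M_n\to\lambda P_c$ strongly, where $P_c$ projects on the continuous spectrum of $U$.

Let $e$ be an eigenfunction of $U$. By the mean ergodic theorem, $M_ne$ tends to the projection of $M_1e$ on the eigenspace of $e$. For $e'$ in that eigenspace,

$$0=\langle e',(e^{i\theta(\Lambda+M_1)}-e^{i\theta\Lambda})e\rangle,$$

because $\Lambda+M_1=U^{-1}\Lambda U$. Divide by $\theta$ and let $\theta\to0$, using Duhamel's formula. This gives $\langle e',M_1e\rangle=0$, so $M_ne\to0$.

Now let $f=P_cf$. Since $\lambda$ commutes with $U$,

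$$\|(M_n-\lambda)f\|\le\frac1n\sum_{j<n}\|(M_k-\lambda)f_j\|+O(k/n). \tag{10}$$

By Wiener's theorem, $f_j\to0$ weakly along a set of times of density one. Let $\mathfrak m$ be a defect measure along such times.

The functions $|f_j|^2$ all have the same distribution, so they are uniformly integrable. Hence $\mathfrak m$ projects to an absolutely continuous measure, and bounded measurable multipliers may be used as symbols, by approximation in measure. Taking the multipliers $\chi1_B$, we see that over $\mathcal C$ the measure $\mathfrak m$ is conormal to the unstable direction.

Let $\varepsilon_k$ be $|b_k-\lambda|$ at that conormal on $\mathcal C$, and $k^{-1}\log\|DT^k\|$ elsewhere. Then $\varepsilon_k\to0$ boundedly and almost everywhere. Along the times of density one,

$$\limsup_j\|(M_k-\lambda)f_j\|^2\le\sup_j\int\varepsilon_k^2|f_j|^2dA.$$

The right side tends to zero as $k\to\infty$, by uniform integrability. With (10), this proves the strong limit.

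It follows that $n^{-1}U^{-n}\Lambda U^n=M_n+\Lambda/n$ tends to $\lambda P_c$ on the domain of $\Lambda$, and hence in the strong resolvent sense. The spectral measures therefore converge. The mean of $X_n$ is $\langle f,M_nf\rangle+\langle f,\Lambda f\rangle/n$. Finally, $P_cf=f-\bar f$ on $\mathcal C$, because the pieces are mixing. ∎

The main step shows that essentially all modes at these wave numbers are needed. Fix $0<\gamma<1$. Call a set $\Omega$ of indices *sparse beyond $N_0$* if all its wave numbers are at least $N_0$, and each dyadic shell $N\le\nu<2N$ contains at most $N^{2-\gamma}$ of its elements. Let $\Pi_\Omega$ be the projection on these modes.

**Lemma 4.** *Let $T$ be as in the Theorem, and let $f\in L^2$. If $\Omega_n$ is sparse beyond $N_n\to\infty$, then $\|\Pi_{\Omega_n}(1_{\mathcal C}f_n)\|\to0$.*

*Proof.* We may assume $f$ continuous. Use boxes with the value of $\epsilon$ required by Lemma 5 of Appendix B.

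By Lemma 2, the functions $\chi1_B$, with $\chi$ supported in sufficiently small neighborhoods of nondegenerate points, span a dense subspace of $L^2(\mathcal C)$. Approximate $1_{\mathcal C}$ by a finite sum of them, and replace $f_n$ by its leaf averages. It then suffices to treat leaf functions (9) with $|g|\le1$, uniformly in $g$.

Choose $B$ and $\chi$ so that (6) and (8) hold on an interval $\mathcal I$ not containing 0. Also require that $\hat\mu$ map $B\cap\operatorname{supp}\chi$ into the interior of a compact interval $\mathcal I'$ inside $\mathcal I$. Put $\rho=l+\frac12$ on the sphere, $\rho=|l|$ on the torus, and $\mu=m/\rho$.

First discard the modes with $\pm\mu\notin\mathcal I'$. The operator $A$ with eigenvalues $m/\nu_{lm}$ has order zero and symbol $\xi_u/|\xi|$. On the conormal this symbol is $\pm\hat\mu$ on the sphere, and $\pm\hat\mu/\sqrt{1+\hat\mu^2}$ on the torus.

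Let $\vartheta$ be a continuous function vanishing at these values. Polynomial approximation of $\vartheta$ and the conormal property show that $\vartheta(A)$ maps our leaf functions into a precompact set. The discarded modes beyond $N_n$ therefore carry a weight that tends uniformly to zero. By complex conjugation, it remains to treat $\mu\in\mathcal I'$.

On the sphere, $\sqrt{1-s^2}\,P_l^m(s)$ satisfies an equation $y''+(\rho^2\kappa^2+O(1))y=0$, and $\kappa$ is bounded below in the region concerned. The Liouville–Green approximation [13] gives, uniformly there,

$$e_{lm}=\frac{c_+e^{i\rho\Phi(u,s,\mu)}+c_-e^{-i\rho\Phi(u,s,-\mu)}}{\sqrt{(1-s^2)\kappa}}+O(1/\rho).$$

The constants $c_\pm$ are bounded, because $e_{lm}$ is normalized. On the torus the same formula is exact, without the denominator.

Along a leaf, the second phase has no critical point in the support of $\chi$. Stationary phase in $u$, applied to the first, gives

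$$|\langle e_{lm},F\rangle|\le C\rho^{-1/2}|G(\rho,\mu)|+C/\rho,$$

$$G(\rho,\mu)=\int_Eg(t)\,b(t,\mu)\,e^{-i\rho\,p(t,\mu)}dt, \tag{11}$$

with $b(t,\cdot)$ bounded in every $C^k$. In the shell $\nu\asymp N$, the terms $C/\rho$ contribute $O(N^{-\gamma})$ to $\|\Pi_\Omega F\|^2$.

For the main terms, apply Sobolev's inequality on a unit square around each lattice point $(\rho,m)$. Derivatives of $G$ in $\rho$ and $m$ are sums of integrals of the form (11), with bounded coefficients. Since $d\rho\,dm=\rho\,d\rho\,d\mu$, the main terms are bounded by finitely many integrals $C\int_{\Omega'}|G|^2d\rho\,d\mu$, where $|\Omega'|\le CN^{1-\gamma}$.

By Lemma 5 these integrals are $O(N^{-\epsilon})$. Summation over the dyadic shells beyond $N_n$ finishes the proof. ∎

*Proof of the Theorem.* Let $Y_n=-n^{-1}\log|C_{lm}(n)|^2$, so that $S_n/n$ is the mean of $Y_n$. The sum $Z_\gamma=\sum\nu_{lm}^{-2-\gamma}$ is finite, and

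$$\operatorname{Prob}\{Y_n>(2+\gamma)X_n+\gamma\}\le Z_\gamma e^{-\gamma n}.$$

In the other direction, consider

$$\Omega_n=\{(l,m):\ \nu_{lm}\ge e^{\gamma n},\ \ |C_{lm}(n)|^2\ge4\nu_{lm}^{-2+\gamma}\}.$$

This set is sparse beyond $e^{\gamma n}$, because the probabilities sum to 1. Its probability tends to zero: apply Lemma 4 to $1_{\mathcal C}f$, and Lemma 3 to $(1-1_{\mathcal C})f$.

Since $Y_n\ge0$ and $\gamma$ is arbitrary, $Y_n-2X_n\to0$ in probability. Lemma 3 now gives the limit distribution, and Fatou's lemma gives the lower bound in (2). Gibbs' inequality gives

$$S_n\le(2+\gamma)\sum|C_{lm}(n)|^2\log\nu_{lm}+\log Z_\gamma,$$

and the convergence of the means in Lemma 3 gives the upper bound. ∎

## IV. CONCLUDING REMARKS

The limit distribution determines how many coefficients are needed. Suppose that $\lambda$ is constant on $\mathcal C$, and let $0<\delta<\int_{\mathcal C}|f-\bar f|^2dA$. Then the least number of modes carrying weight $1-\delta$ is $e^{2\lambda n+o(n)}$. Indeed, the modes of weight at least $e^{-(2\lambda+\gamma)n}$ eventually suffice, while those of weight at most $e^{-(2\lambda-\gamma)n}$ eventually carry more than $\delta$.

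A nonconstant real-analytic $f$ cannot be constant on a set of positive area. For such $f$, the rate (2) is therefore positive exactly when $\mathcal C$ has positive area. For the standard map this was recently proved for all sufficiently large $a$ [14], so its $D$-entropy grows linearly, at the rate (2).

For an Anosov map of the form (4), and $f$ of zero mean, the rate is twice the Kolmogorov–Sinai entropy. This is true however small $V$ is, although the rate vanishes for $V=0$. For all the maps of the Theorem, the supremum of (2) over $f$ is $2\operatorname{ess\,sup}\lambda$, as one sees by concentrating $f$ on a small part of one piece. This proves the two-dimensional case of Prosen's conjecture [3], with "generic" understood as in (iii).

For the twist and turn map, Eq. (2) shows that the Lyapunov exponent does determine the rate, but with a weight that depends on $f$. Suppose that for $a=3$ the set $\mathcal C$ is a single piece. It is invariant under the half-turns about the coordinate axes, so $x$ and $y$ have zero mean on it. The two densities used in [2], proportional to $x$ and $y$, then have the rates

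$$\frac{3\lambda}{2\pi}\int_{\mathcal C}x^2\,dA\qquad\text{and}\qquad\frac{3\lambda}{2\pi}\int_{\mathcal C}y^2\,dA.$$

These can differ because the two densities give different weight to the regular islands.

Two limitations remain. The Theorem gives no rate of convergence, so it makes no prediction for five steps. It also does not prove that $\mathcal C$ has positive area for the map (3). It shows that linear growth of the $D$-entropy is equivalent to that property.

## APPENDIX A. THE UNSTABLE LEAVES

We prove Lemma 1. Fix a small $\eta>0$, and restrict to an invariant set on which $\lambda=\lambda_0(1+O(\eta))$. The symbol $\lambda_*$ stands for any number of this form, and may change from one occurrence to the next.

Pesin's reduction [8] provides a measurable $\mathcal L\ge1$ with $\mathcal L\circ T^{\pm1}\le e^{\eta\lambda_0}\mathcal L$. It also provides linear frames, of norm at most 1 and inverse norm at most $\mathcal L$, in which $DT$ is diagonal with entries of modulus $e^{\pm\lambda_*}$. We place these frames in canonical charts.

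Work on a compact set where $\mathcal L\le\mathcal L_0$ and the local unstable manifolds vary continuously, and put $\mathcal L_j=\mathcal L_0e^{\eta\lambda_0j}$. Let $W,W'$ be distinct leaves through nearby points $\mathbf x,\mathbf y$ of this set.

After magnification by $C\mathcal L_j$, the maps between successive charts on a backward orbit are nearly linear and bounded in every $C^k$. The graph transform then gives unstable graphs with uniform $C^k$ bounds. Consequently, the unstable manifolds at $T^{-j}\mathbf x$ and $T^{-j}\mathbf y$ extend to distance $c\mathcal L_j^{-3}$ on both sides. Their $k$th derivatives in arclength are at most $C_k\mathcal L_j^{3(k-1)}$.

Now use the frames at $T^{-j}\mathbf x$, magnified by $C\mathcal L_j^{10}$ with $C$ large. In these charts both curves are long, nearly straight, and bounded in every $C^k$. Being disjoint, they are nearly parallel as long as $T^{-j}\mathbf y$ stays in the unit square.

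Straighten $T^{-j}W$ to the axis $s=0$ by a shear. The map from chart $j$ to chart $j-1$ has constant Jacobian, and takes the form

$$(u,s)\mapsto(A_j(u,s),\,sD_j(u,s)),\qquad|\partial_uA_j|=e^{\lambda_*},\quad|D_j|=e^{-\lambda_*}.$$

Let $s=\delta_j(u)$, $|u|\le1$, describe $T^{-j}W'$, and let $N$ be the last time before $T^{-j}\mathbf y$ leaves the square. Then $|\delta_N|\asymp1$, and $|\delta_j|\asymp e^{-\lambda_*(N-j)}$.

The logarithmic derivative $Q_j=\delta_j'/\delta_j$ satisfies, at the point $(u,\delta_j(u))$,

$$Q_{j-1}(A_j)\,(\partial_uA_j+\delta_j'\,\partial_sA_j)=Q_j+\partial_u\log|D_j|+\delta_j'\,\partial_s\log|D_j|.$$

Since $Q_N$ is bounded and $\delta_j'$ is small, all the $Q_j$ are bounded. Let $q_j$, $j\ge0$, be the bounded solution of the same recursion with $\delta=0$. It is a geometrically convergent series, bounded in every $C^k$. Subtraction gives, in the supremum norm,

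$$\|Q_{j-1}-q_{j-1}\|\le e^{-\lambda_*}\|Q_j-q_j\|+C\|\delta_j\|.$$

Hence $\|Q_j-q_j\|\le C\|\delta_j\|^{1-C\eta}$.

Put $J_j=\exp\int_0^uq_j$. Integrating, and interpolating with the uniform bounds on high derivatives, we obtain

$$\|\delta_j-\delta_j(0)J_j\|_{C^k}\le C_k|\delta_j(0)|^{2-C\eta}. \tag{A1}$$

Take $j=0$, return to the fixed chart, and label each leaf by its height $t$ at a fixed $u$. For small $\eta$, this proves (a).

The recursion for $q_j$, together with the constancy of the Jacobian, says that $T$ maps $J_j\,du$ to a constant multiple of $J_{j-1}\,du$. The coordinates $\int J_j\,du$ also have uniformly bounded distortion. These properties characterize the linearizing coordinate, which proves (b).

For (c), let $\zeta_j$ be the inverse of $u\mapsto A_j(u,0)$, and let $\{\zeta_j\}$ be its Schwarzian derivative. The chain rule gives

$$\Sigma_{j-1}=(\Sigma_j\circ\zeta_j)\,\zeta_j'^{\,2}+\{\zeta_j\}.$$

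The Schwarzians $\tilde\Sigma_j$ of $W'$ obey the same recursion, with $A_j(u,\delta_j(u))$ in place of $A_j(u,0)$. They are bounded in every $C^k$, as one sees first in the less magnified charts of $\mathbf y$. Therefore

$$\|\tilde\Sigma_{j-1}-\Sigma_{j-1}\|_{C^1}\le e^{-2\lambda_*}\|\tilde\Sigma_j-\Sigma_j\|_{C^1}+C\|\delta_j\|_{C^4}.$$

With $d=|\delta_0(0)|$, Eq. (A1) gives $\|\delta_j\|_{C^4}\le Cd\,e^{\lambda_*j}$. Iteration yields

$$\|\tilde\Sigma_0-\Sigma_0\|_{C^1}\le Cd\sum_je^{-\lambda_*j}+Ce^{-2\lambda_*N}\le Cd.$$

The chain rule and (a) transfer this bound to the fixed chart. Thus $t\mapsto\Sigma(\cdot,t)$ is Lipschitz into the Hilbert space $H^1(I_0)$, and so is differentiable almost everywhere. The theorems of Egorov and Lusin exhaust $E$, up to a null set, by compact subsets on which (c) holds. ∎

## APPENDIX B. THE OSCILLATORY INTEGRAL

The following estimate is of Carleson–Sjölin type [15], but the phase has no second derivative in $t$. The proof uses the broad–narrow decomposition of Bourgain and Guth [16]. Curvature is replaced by the transversality (8), in the manner of projection theorems [17].

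**Lemma 5.** *Given $0<\gamma<1$, take an integer $R\ge50/\gamma$ and $\epsilon=R^{-2}$. Suppose that (6) and (8) hold, that $E$ has small diameter, and that $\log\dot p(t,\cdot)$ and $b(t,\cdot)$ are uniformly bounded in every $C^k$. Let $\Omega'$ have measure $O(N^{1-\gamma})$ and lie in the region where $\rho\asymp N$ and $\mu$ is in a fixed compact subinterval of $\mathcal I$. Then, uniformly for $|g|\le1$, the integral (11) satisfies*

$$\int_{\Omega'}|G|^2d\rho\,d\mu\le CN^{-\epsilon}.$$

*Proof.* By (6), $t\mapsto p(t,\mu)$ is bi-Lipschitz, and $\|\dot p(t',\cdot)-\dot p(t,\cdot)\|_{C^k}\le C_k|t'-t|^{1-\epsilon}$. Plancherel's theorem gives, for each $\mu$,

$$\int|G|^2d\rho\le C\int|g|^2dt. \tag{B1}$$

Let $K=\lceil N^{1/2R}\rceil$. Divide a unit interval containing $E$ into $K$ equal children, and repeat for $R$ generations. In each interval $I$ meeting $E$, choose $t_I\in I\cap E$, and let $G_I$ be the part of $G$ coming from $I$. Divide the range of $\mu$ into intervals $\Theta$ of length $1/K$, and let $2\Theta$ be the concentric double of $\Theta$.

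Call two siblings $I,I'$ of length $d$ *parallel on $\Theta$* if

$$|\psi(t_I,\mu)-\psi(t_{I'},\mu)|\le N^{2\epsilon}d$$

somewhere on $2\Theta$. The derivative of this difference is $O(N^\epsilon Kd)$. For large $N$, the same bound multiplied by 2 therefore holds on all of $\Theta$.

For nonadjacent siblings, the function

$$\varphi=\frac{\psi(t_I,\cdot)-\psi(t_{I'},\cdot)}{t_I-t_{I'}}$$

satisfies $|\varphi|+|\varphi'|\ge c$ and $|\varphi'|\le CN^\epsilon$. Only $O(N^\epsilon)$ components of $\{|\varphi|<c/2\}$ reach $\{|\varphi|<c/4\}$, and on each of them $|\varphi'|\ge c/2$. Hence $|\{|\varphi|\le\delta\}|\le CN^\epsilon\delta$. Siblings $j$ places apart are thus parallel on intervals $\Theta$ of total length at most $CN^{3\epsilon}/j$.

Call $I$ *crowded on $\Theta$* if more than $N^{5\epsilon}$ siblings, itself included, are parallel to it. Summing over $j$, we find that a given $I$ is crowded on a total length $O(N^{-2\epsilon}\log N)$.

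For each $\Theta$, delete from $g$ all crowded intervals of all generations. By (B1), the deleted part of $G$ has squared $L^2$ norm $O(N^{-\epsilon})$. From now on $G$ denotes what remains.

At each $(\rho,\mu)$, split the children of an interval $I^*$ according to whether they are parallel to the child with largest $|G_I|$. This gives

$$|G_{I^*}|\le N^{5\epsilon}\max_I|G_I|+K\max_{I\nparallel I'}|G_IG_{I'}|^{1/2}.$$

Iteration over the generations yields

$$|G|^4\le CN^{20\epsilon R}\Big(\sum_{I\ \rm last}|G_I|^4+K^4\sum_{I\nparallel I'}|G_IG_{I'}|^2\Big), \tag{B2}$$

where the second sum runs over nonparallel siblings of all generations. Intervals of the last generation have length at most $N^{-1/2}$. By (B1) and $|G_I|\le C|I|$, the first sum has integral $O(1/N)$.

For nonparallel siblings of length $d$, we claim that

$$\int_\Theta\int_{\rho\asymp N}|G_IG_{I'}|^2d\rho\,d\mu\le CK^4d/N. \tag{B3}$$

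Substitute $\rho'=\rho\,\dot p(t_I,\mu)$, and insert smooth majorants supported in $\rho'\asymp N$ and $2\Theta$. Expand the square, with $t_1,t_2\in I$ and $t_3,t_4\in I'$, and put $\alpha=t_1-t_2$, $\beta=t_3-t_4$. By (6), the phase is $-\rho'P(\mu)$, where, in every $C^k$,

$$P=\alpha\,(1+O(N^\epsilon d))+\beta\,(r+O(N^\epsilon d)),\qquad r=\dot p(t_{I'},\cdot)/\dot p(t_I,\cdot).$$

On $2\Theta$ we have $r\asymp1$, $|r'|\ge cN^{2\epsilon}d$, and $|r^{(k)}|\le C_kN^\epsilon Kd$ for $k\ge1$. There are three cases.

1. If $|P|>K/N$ throughout $2\Theta$, integration by parts in $\rho'$ makes the contribution smaller than any power of $1/N$. In the other two cases this condition fails, so $|\alpha|\le C|\beta|+CK/N$.

2. If $|\beta|\ge K^2/(Nd)$, then $|P'|\ge cN^{2\epsilon}d|\beta|\ge cK^2/N$, and $|P^{(k)}|\le C_kK|P'|$. Each integration by parts in $\mu$ gains a factor $C/K$. The contribution is again negligible.

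3. If $|\beta|<K^2/(Nd)$, then $|P|\le CK^3/N$ throughout $2\Theta$. Given $t_2,t_3,t_4$, this confines $t_1$ to an interval of length $CK^3/N$. These quadruples have measure at most $Cd^2\cdot K^2/(Nd)\cdot K^3/N$, and each contributes $O(N/K)$.

This proves (B3). Each generation has $O(K/d)$ pairs of siblings, and there are $O(K)$ intervals $\Theta$. Thus (B2) gives

$$\int|G|^4d\rho\,d\mu\le CN^{20\epsilon R}K^{10}/N\le CN^{-1+\gamma/2}.$$

By the Cauchy–Schwarz inequality, $\int_{\Omega'}|G|^2\le CN^{-\gamma/4}$. Restoring the deleted part proves the lemma. ∎

## APPENDIX C. ABSENCE OF DEGENERACY

We prove Lemma 2. For $a=0$ the map (3) is a rotation and $\mathcal C$ is empty, so assume $a\ne0$ in case (i).

**Osculating jets.** A smooth foliation $s=h(u,t)$ has its own $\mathbf j$, defined with $J=h_t$. Under a canonical map, the new $\mathbf j$ is a smooth function of the point and the old $\mathbf j$. The rule is the same for smooth foliations and for boxes. This follows from Lemma 1(b), since in the smooth case $\int J\,du$ is the time along the Hamiltonian flow of $t$.

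Say that a smooth foliation *osculates* a box at a point if $\mathbf j$ and its differential agree there. At $(u_0,t_0)$, one such foliation is

$$\tilde h=h(u,t_0)+(t-t_0)J(u,t_0)\Big[1+\tfrac14\Sigma_t(u_0,t_0)\,(t-t_0)(u-u_0)^2\Big]. \tag{C1}$$

Apply the chain rule at density points of intersections of boxes. It shows that, almost everywhere, osculation does not depend on the box or the canonical chart, and is preserved by $T$.

Let $\mathcal J$ be the real algebraic variety of 4-jets of functions with nonzero gradient, modulo additive constants. Its dimension is $2+14=16$. The jet of $t$ determines $\mathbf j$ and $d\mathbf j$. These determine $\Xi/J$ algebraically, because $q$ is the $s$-derivative of the slope.

Hence the degenerate jets form a semialgebraic set $Z\subset\mathcal J$. We include in $Z$ the jets at the poles and those with infinite slope. The interior of $Z$ is empty. Indeed, $\hat\mu_u$ is a nonconstant affine function of $h_{uu}$, and $\Xi$ contains the term $w^2\Sigma_t$, which (C1) allows us to vary freely. We must show that the osculating jet lies outside $Z$ almost everywhere on $\mathcal C$.

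By Darboux's theorem, Hamiltonian vector fields, lifted to $\mathcal J$, span every tangent space. The lift depends only on the 5-jet of the Hamiltonian.

This settles case (iii). For each $\sigma\in\mathcal J$, the analytic map $H\mapsto\Gamma_H\sigma$ is a submersion at $H=0$, so the preimage of $Z$ is null. Apply Fubini's theorem to the osculating jets of $T_0$.

In cases (i) and (ii), Poincaré recurrence reduces Lemma 2 to the following statement.

$(*)$ *For almost every $\mathbf x$, no jet $\sigma$ at $\mathbf x$ has $T^k\sigma\in Z$ for infinitely many $k\ge0$.*

**Free kicks.** At each step, replace the kick $az$, or $V(u)$, by $\beta=az+\alpha$, or $\beta=V(u)+\alpha$, with a free constant $\alpha$. This amounts to inserting the flow of the Hamiltonian $z$, or of the local Hamiltonian $u$.

The resulting jet $\sigma_k$ is an algebraic function of $\sigma$ and $e^{i\beta_0},\dots,e^{i\beta_{k-1}}$, where each $\beta_j$ is evaluated at the current base point. For fixed $\sigma$, the variables $\alpha_j$ and $\beta_j$ are related by a triangular diffeomorphism.

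We first show that, for each $\sigma$, the map $\alpha\mapsto\sigma_k$ has rank 16 for some $k$ and $\alpha$. The argument is the usual one for accessibility in control theory [18].

Choose $k$ and $\alpha$ of maximal rank, and let $\mathcal M$ be the local image. The lifted fields of all $z_j=z\circ T^j$, or all $u_j=u\circ T^j$, with $j\ge0$, are tangent to $\mathcal M$. Otherwise a later kick would increase the rank. Replacing $\mathcal M$ by $T\mathcal M$, we may include $j=-1$.

The Poisson algebra $\mathfrak g$ generated by these functions is then tangent too. If $\mathcal M$ were not open, some nonzero distribution $\varpi$ supported at one point would annihilate $\mathfrak g$.

On the sphere, $\mathfrak g$ contains $z_{-1}=x$ and $z_0=z$, and hence all generators of rotations. It also contains

$$z_1=-\operatorname{Re}\,[(x+iy)e^{iaz}].$$

By analyticity in the rotation, $\varpi$ annihilates all rotated copies of $z_1$. Differentiating the plane-wave expansion gives

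$$(x+iy)e^{iaz}=(ia)^{-1}\sum_li^l(2l+1)\,j_l(a)\,(x+iy)P_l'(z),$$

and the spherical Bessel function $j_l(a)$ is nonzero for $l>|a|$. By Schur orthogonality, $\varpi$ annihilates all harmonics of such degrees. It is therefore a polynomial supported at one point, which is impossible.

On the torus, $\mathfrak g$ contains $V(u_j)=u_{j+1}-\tau u_j+u_{j-1}$. Since $\{u_j,u_{j+1}\}=\pm1$, it contains all derivatives of $V$ at $u_j$. Its complexification thus contains $e^{inu_0}$ and $e^{inu_1}$ for some $n\ge1$. Brackets produce $e^{in(mu_0+m'u_1)}$ for all $m,m'\ge1$. The Fourier transform of $\varpi$, in the coordinates $(u_0,u_1)$, is a polynomial times a phase. It vanishes on a lattice quadrant, so it is zero, again a contradiction.

The jets $\sigma$ for which rank 16 is not attained at time $k$ form a decreasing sequence of Zariski closed sets, with empty intersection. By the Noetherian property, these sets are empty from some $k_*$ on. For $k\ge k_*$ and every $\sigma$, the analytic map $\beta\mapsto\sigma_k$ is then a submersion on an open dense set. Hence $\{\beta:\sigma_k\in Z\}$ has dimension less than $k$.

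**Independence of the actual kicks.** We use Ax's theorem [19]: if analytic functions $y_1,\dots,y_n$ are linearly independent over $\mathbb Q$ modulo constants, and their Jacobian has rank 2, then $\mathbb C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n+2$.

It implies that, along actual orbits, the functions $e^{i\beta_j}$ are algebraically independent over the rational functions on phase space, as we now check.

On the sphere, put $\mathcal F_k=\mathbb C(x,y,z,e^{iaz_0},\dots,e^{iaz_{k-1}})$. This field contains the coordinates of $T^j$ for $j\le k$. Since $z_0,z_1$ are functionally independent, $\mathcal F_2$ has degree 4.

Suppose that $\mathcal F_k$ has degree $k+2$. For $j<k$, the function $z_{j+1}$ is a nonconstant Laurent polynomial in $e^{iaz_j}$ over $\mathcal F_j$, so it is not in $\mathcal F_j$. Therefore $z_0,\dots,z_k$ are linearly independent modulo constants, and Ax's theorem shows that $\mathcal F_{k+1}$ has degree $k+3$.

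On the torus, lift the $u_j$ to the plane. Suppose that $e^{iu_{-1}},\dots,e^{iu_k}$ are algebraically independent, as they are for $k=0$. Then the bounded functions $V(u_0),\dots,V(u_k)$, together with $u_{-1}$ and $u_0$, are linearly independent modulo constants. So are $u_{-1},\dots,u_{k+1}$.

These functions and their exponentials generate the field $\mathbb C(u_{-1},u_0,e^{iu_{-1}},\dots,e^{iu_{k+1}})$, whose degree is thus at least $k+5$. This extends the independence to $e^{iu_{k+1}}$. Since $e^{i\beta_j}=e^{i(u_{j+1}-\tau u_j+u_{j-1})}$, the assertion follows.

**Proof of $(*)$.** Fix times $k_*\le k_1<\dots<k_{15}=k$, with gaps at least $k_*$. Consider the semialgebraic set of $(\sigma,\beta_0,\dots,\beta_{k-1})$ for which all fifteen jets $\sigma_{k_i}$ lie in $Z$.

Each condition lowers the dimension by at least one, whatever the earlier variables are. The set thus has dimension at most $16+k-15=k+1$. Its projection to the space of $(\mathbf x,\beta)$, which has dimension $k+2$, therefore lies in the zero set of a nonzero polynomial.

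By the independence just proved, this polynomial becomes a nonzero analytic function of $\mathbf x$ when the actual kicks are substituted. It vanishes only on a null set. There are countably many choices of the fifteen times, and every infinite set of times contains one of them. This proves $(*)$, and Lemma 2. ∎

---

1. B. O. Koopman, Proc. Nat. Acad. Sci. **17**, 315 (1931).
2. A. Peres and D. Terno, Phys. Rev. E **53**, 284 (1996); arXiv:chao-dyn/9505014.
3. T. Prosen, Phys. Rev. E **83**, 031124 (2011); arXiv:1008.2419.
4. S. Moudgalya, T. Devakul, C. W. von Keyserlingk, and S. L. Sondhi, Phys. Rev. B **99**, 094312 (2019).
5. F. Léger, Math. Models Methods Appl. Sci. **28**, 829 (2018).
6. A. Blumenthal and W. Cooperman, arXiv:2610.31241.
7. F. Haake, M. Kuś, and R. Scharf, Z. Phys. B **65**, 381 (1987).
8. Ya. B. Pesin, Russian Math. Surveys **32**(4), 55 (1977); L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007).
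9. S. Hurder and A. Katok, Publ. Math. IHÉS **72**, 5 (1990).
10. L. Tartar, Proc. Roy. Soc. Edinburgh A **115**, 193 (1990); P. Gérard, Comm. Partial Differential Equations **16**, 1761 (1991).
11. R. Tiedra de Aldecoa, *Commutator criteria for strong mixing*, arXiv:1406.5777.
12. R. T. Seeley, Proc. Symp. Pure Math. **10**, 288 (1967).
13. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chap. 6.
14. OpenAI, *Positive Metric Entropy for the Standard Map at Large Parameters*, preprint (2026), github.com/openai/math; S. Slijepčević, arXiv:2611.09361.
15. L. Carleson and P. Sjölin, Studia Math. **44**, 287 (1972); L. Hörmander, Ark. Mat. **11**, 1 (1973).
16. J. Bourgain and L. Guth, Geom. Funct. Anal. **21**, 1239 (2011).
17. Y. Peres and W. Schlag, Duke Math. J. **102**, 193 (2000).
18. A. J. Krener, SIAM J. Control **12**, 43 (1974); B. Jakubczyk and E. D. Sontag, SIAM J. Control Optim. **28**, 1 (1990).
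19. J. Ax, Ann. Math. **93**, 252 (1971), Theorem 3.
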